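\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{The sharp-interface limit of a doubly nonlinear Cahn--Hilliard system: a kinetic relation past topological changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard system with nonlinear viscosity on a torus of dimension at most three. Viscosity and interfacial energy vanish together, in the scaling in which neither dominates. For two-phase data whose chemical potential lies between the Maxwell and the spinodal values, we prove that the whole family of solutions converges on every bounded time interval. The limit solves the forward-backward diffusion equation, and its phase boundary moves with a velocity determined by the chemical potential through a traveling wave problem. We assume no smoothness of the limit and no bound on the area of the interfaces, so the result holds through collisions of fronts and the closing of holes. The main step is a uniform H\"older estimate for the chemical potential.
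\end{abstract}

\section{Introduction}

This paper deals with the limit as $\eps\searrow0$ of the viscous Cahn--Hilliard system
\begin{align}
\partial_tu-\Delta\mu=0\qquad&\text{in }\Omega\times(0,T),\label{eq1}\\
\mu=\eps\partial_tu+\beta(\eps\partial_tu)-\eps^2\Delta u+\psi'(u)\qquad&\text{in }\Omega\times(0,T),\label{eq2}\\
u(0)=u_{0,\eps}\qquad&\text{in }\Omega,\label{eq3}
\end{align}
for a concentration $u$ and a chemical potential $\mu$ on a flat torus $\Omega$. The function $\psi$ is a double-well potential and the nondecreasing function $\beta$ is a nonlinear viscosity. For $\beta=0$ this is the equation of Novick-Cohen \cite{NC}. Bonetti, Colli, Scarpa and Tomassetti \cite{BCST1} proposed the doubly nonlinear version to describe phase separation with hysteresis, such as the loading of a solid with hydrogen; see also \cite{MS}. They regard it as an approximation of the forward-backward equation
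\begin{equation}\label{FB}
\partial_tu=\Delta\psi'(u).
\end{equation}
Equation \eqref{FB} is ill posed and does not prescribe how phase boundaries move. The basic question is therefore which of its solutions, if any, the approximation selects.

In \cite{BCST2} either the linear viscosity or the interfacial energy is sent to zero while the other is kept fixed, so that \eqref{FB} is not reached. For $\beta=0$, each regularization has also been studied alone. Interfacial energy leads to the Stefan problem, with the Maxwell value of $\mu$ on the interface; this is proved in \cite{BBMN} in one dimension for well-prepared data. Viscosity leads to the measure-valued solutions of Plotnikov \cite{Pl}, whose interfaces formally move only at the spinodal values of $\mu$ \cite{EP}. In \eqref{eq2} both terms act on the transition layer at leading order. This is the viscosity-capillarity scaling, which is known to produce \emph{kinetic relations} in the mechanics of phase transitions \cite{Sl,AK}. Formal asymptotics for viscous Cahn--Hilliard equations can be found in \cite{DG}.

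We prove that, in the adsorption regime, the solutions of \eqref{eq1}--\eqref{eq3} converge for all times to the solution of
\begin{equation}\label{limit}
\partial_tu=\Delta\mu,\qquad
u=\begin{cases}h_+(\mu)&\text{in }K(t),\\ h_-(\mu)&\text{outside }K(t),\end{cases}
\qquad V=c(\mu)\quad\text{on }\partial K(t).
\end{equation}
Here $h_\pm$ are the increasing branches of $(\psi')^{-1}$, $V$ is the outer normal velocity, and $c$ is a wave speed which depends on $\psi$ and $\beta$. We know of no earlier global convergence theorem in this scaling, even for $\beta=0$.

Two groups of global results are close to ours. For systems of FitzHugh--Nagumo type the law $V=c(\mu)$ was obtained by Soravia and Souganidis \cite{SS}, after work of Chen \cite{Ch} on smooth fronts. There $\mu$ solves a parabolic equation with a bounded source, so its equicontinuity is immediate. In \eqref{eq1} the source has size $1/\eps$ and is carried by the unknown interface. Soner \cite{So} treats a source of this kind in a scaling with surface tension, where the energy bounds the area of the interface. Here the energy gives no such bound. We replace it by a geometric property: the transition layer is porous, because it cannot detach from the growing phase.

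We also need uniqueness for \eqref{limit} and a lower bound on its chemical potential. Stefan problems with a kinetic condition were studied in one dimension in \cite{Vi,Xie}, and in the class of smooth solutions in \cite{YL}. Su and Burger \cite{SB} and Cardaliaguet, Ley and Monteillet \cite{CLM} constructed global weak solutions for a related crystal growth model with a linear heat equation. These papers do not cover \eqref{limit}, so we prove what we need in the last section.

\section{Thermodynamical consistency and the kinetic relation}

This section is formal and only serves as motivation. Throughout the paper we write
\[
f:=\psi',\qquad \alpha(r):=r+\beta(r).
\]
Testing \eqref{eq1} by $\mu$ and \eqref{eq2} by $\partial_tu$ gives the energy balance
\[
\frac{d}{dt}\int_\Omega\Big(\psi(u)+\frac{\eps^2}2|\nabla u|^2\Big)
=-\int_\Omega|\nabla\mu|^2-\int_\Omega\alpha(\eps\partial_tu)\,\partial_tu\le0 .
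\]
A moving layer of width $\eps$ stores an energy of order $\eps$ per unit area, but it dissipates at a rate of order one. The limit interface should thus have friction and no surface tension.

Across such a layer, \eqref{eq1} produces a jump of $\nabla\mu$, while $\mu$ stays close to a constant $m$. The ansatz $u=q((ct-x\cdot n)/\eps)$ turns \eqref{eq2} into
\begin{equation}\label{wave}
\alpha(cq')-q''+f(q)=m\quad\text{in }\R,\qquad q(\pm\infty)=h_\pm(m),\qquad q'>0 .
\end{equation}
This problem determines $c=c(m)$. Multiplying by $cq'$, we find
\[
c\int_{h_-(m)}^{h_+(m)}(m-f(r))\,dr=\int_\R\alpha(cq')\,cq'\ge0 .
\]
The product of the velocity and the driving force is thus the viscous dissipation in the layer, and the law $V=c(\mu)$ complies with the dissipation principle.

\section{Setting and main results}

Let $\Omega=\R^d/\mathbb Z^d$ with $d\in\{1,2,3\}$, and let $Q=\Omega\times(0,T)$. Functions and sets on $\Omega$ are identified with their periodic extensions. We write
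\[
Q_r(x,t):=B_r(x)\times(t-r^2,t],\quad E^\rho:=\{x:\dist(x,E)\le\rho\},\quad \omega(r):=r\log(2+1/r).
\]
We assume that, for some $-\infty\le a<s_-<s_+<b\le+\infty$,
\begin{gather}
\psi\in C^\infty(a,b),\qquad f(a^+)=-\infty,\qquad f(b^-)=+\infty,\label{psi1}\\
f'<0\ \text{ in }(s_-,s_+),\qquad f'>0\ \text{ in }(a,s_-)\cup(s_+,b).\label{psi2}
\end{gather}
The quartic and the logarithmic double wells are included. We denote by $h_-$ and $h_+$ the inverses of $f$ on $(a,s_-)$ and on $(s_+,b)$. Adding a linear function to $\psi$, we normalize the Maxwell value to zero, that is,
\[
f(s_+)<0<\mu^*:=f(s_-),\qquad \psi(h_-(0))=\psi(h_+(0)).
\]
On the viscosity we assume that
\begin{equation}\label{beta}
\beta:\R\to\R\text{ is nondecreasing and Lipschitz},\qquad\beta(0)=0,\qquad\beta|_{[0,\infty)}\in C^\infty([0,\infty)).
\end{equation}
Let $K_0\ne\Omega$ be the closure of a nonempty open set with $C^2$ boundary, not necessarily connected, and let
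\begin{equation}\label{mu0}
\mu_0\in C^2(\Omega),\qquad 0<\mu_0<\mu^*,\qquad M:=\max\mu_0 .
\end{equation}
Set $u_0:=h_+(\mu_0)$ in $K_0$ and $u_0:=h_-(\mu_0)$ elsewhere. The data $u_{0,\eps}\in C^2(\Omega)$ take values in a fixed compact subset of $(a,b)$ and satisfy
\begin{equation}\label{data}
|u_{0,\eps}-u_0|+\eps|\nabla u_{0,\eps}|\le\frac{C\eps}{\eps+\dist(\cdot,\partial K_0)},\qquad \eps^2|\Delta u_{0,\eps}|\le C .
\end{equation}
No particular profile is required. For instance, one may mollify $u_0$ at scale $\eps$.

\begin{lem}\label{lem:wave}
For each $m\in[0,\mu^*)$, problem \eqref{wave} is solvable for exactly one $c=c(m)\ge0$, and $q',q''$ vanish at $\pm\infty$. The function $c$ is smooth on $[0,\mu^*)$, with $c(0)=0$ and $c'>0$. If $m>0$ and $j\in C_c^\infty(s_+,h_+(m))$ is nonnegative and nonzero, then for small $\kappa>0$ the speed at $m$ corresponding to $f+\kappa j$ lies in $(0,c(m))$.
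\end{lem}

As usual for eikonal equations, we express the law of motion through paths. Given $\mu$, a Lipschitz path $\gamma$ is \emph{admissible} if $|\gamma'(t)|\le c(\mu(\gamma(t),t))$ a.e. It is \emph{strictly admissible} if this holds with $\lambda c$ in place of $c$ for some $\lambda<1$.

\begin{dfn}\label{def}
A \emph{kinetic solution} on $[0,T]$ consists of a continuous function $\mu:\overline Q\to(0,\mu^*)$ and closed sets $K(t)\subset\Omega$, with $\mu(0)=\mu_0$ and $K(0)=K_0$, such that:
\begin{itemize}
\item[(S1)] the function $u$ defined in \eqref{limit} satisfies $u(t)-u_0=\Delta\int_0^t\mu$ in distributions, for a.e.\ $t$;
\item[(S2)] each point of $K(t)$ is the endpoint of an admissible path $\gamma$ on $[0,t]$ with $\gamma(s)\in K(s)$ for all $s$;
\item[(S3)] if $\gamma$ is strictly admissible on $[s,t]$ and $\gamma(s)\in K(s)$, then $\gamma(t)\in K(t)$.
\end{itemize}
\end{dfn}

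The sets $K(t)$ increase with $t$, and $u$ is a weak solution of \eqref{FB}. For a smooth front, (S2)--(S3) say that $V=c(\mu)$. We can now state the main result.

\begin{thm}\label{main}
Assume \eqref{psi1}--\eqref{data}. There is a unique kinetic solution $(\mu,K)$ defined for all $t\ge0$. For every $T>0$ and all sufficiently small $\eps$, problem \eqref{eq1}--\eqref{eq3} has a unique solution with
\[
u_\eps\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\cap C^0(\overline Q;(a,b)),\qquad \mu_\eps\in L^2(0,T;H^2(\Omega)).
\]
As $\eps\searrow0$, without passing to a subsequence:
\begin{itemize}
\item[(i)] $\sup_{x\in\Omega}\|\mu_\eps(x,\cdot)-\mu(x,\cdot)\|_{L^2(0,T)}\to0$;
\item[(ii)] $u_\eps\to u$ in $L^p(Q)$ for all $p<\infty$, and uniformly on compact subsets of $\Omega\times(0,T]$ which avoid the graph of the arrival time $\vartheta(x):=\inf\{t:x\in K(t)\}$;
\item[(iii)] for each $s\in[s_-,s_+]$, the sets $\{u_\eps(t)\ge s\}$ converge to $K(t)$ in the Hausdorff distance, uniformly in $t\in[0,T]$.
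\end{itemize}
\end{thm}

The proof uses the following a priori information on the limit problem.

\begin{thm}\label{aux}
For each $T>0$ there are positive constants $m_T,r_1,C$, depending only on $T$ and the data, such that every kinetic solution on $[0,T']$ with $T'\le T$ satisfies
\begin{gather}
m_T\le\mu\le M,\label{bounds}\\
|\mu(x,t)-\mu(y,s)|\le C\big(\omega(|x-y|)+|t-s|^{1/2}\big).\label{loglip}
\end{gather}
Moreover, for each $x\in\partial K(t)$ there is a unit vector $\mathbf e$ with
\begin{equation}\label{cone}
B_{\ell/2}(x+\ell\mathbf e)\subset K(t)\qquad\text{for }0<\ell\le r_1 .
\end{equation}
There is at most one kinetic solution on $[0,T']$.
\end{thm}

\begin{rmk}
The limit retains the viscosity. If $\beta(r)=\lambda r$ with $\lambda\ge0$, then $c=c_0/(1+\lambda)$, where $c_0$ is the speed for $\beta=0$. For $\psi(r)=(1-r^2)^2/4$ one has $c_0(m)=-3h_0/\sqrt2$, where $h_0$ is the middle root of $r^3-r=m$. Different values of $\lambda$ give different initial velocities. Hence the same datum $u_0$ produces a continuum of global solutions of \eqref{FB}, each selected by a thermodynamically consistent approximation.
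\end{rmk}

\begin{rmk}
Condition \eqref{mu0} describes a stable phase which grows into a metastable one. The case $f(s_+)<\mu_0<0$ follows by changing signs, if $\beta$ is smooth on $(-\infty,0]$. We do not treat chemical potentials of both signs, nor the boundary conditions of \cite{BCST1}. Assumption \eqref{beta} allows regularized dry friction, such as $\beta(r)=\kappa\tanh(r/\delta)$, but excludes the multivalued graphs admitted in \cite{BCST1}.
\end{rmk}

In the sequel $C$ denotes a constant which may vary from one occurrence to the next and, in Sections \ref{sec:est} and \ref{sec:lim}, never depends on $\eps$. The proof runs as follows.
\begin{itemize}
\item In Section \ref{sec:app} we solve the problem for fixed $\eps$ and study \eqref{eq2} with a frozen chemical potential, using barriers in the style of \cite{AW,FM}.
\item In Section \ref{sec:est} we show that a part of the layer which is far from the new phase advances strictly more slowly than that phase. A comparison of speeds of this kind underlies the bounded width results of Zlato\v s \cite{Zl} for scalar equations. It makes the layer porous, and a Campanato iteration then gives the H\"older estimate.
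\item In Section \ref{sec:lim} we pass to the limit and use \eqref{bounds} to reach the final time.
\item In Section \ref{sec:uni}, which is independent of Sections \ref{sec:est} and \ref{sec:lim}, we prove Theorem \ref{aux}. The use of interior cones comes from \cite{BCLM,CLM}. The uniqueness proof combines Yudovich's use of a log-Lipschitz modulus \cite{Yu} with a borderline Young integral \cite{Yo}.
\end{itemize}

\section{The approximating problem}\label{sec:app}

\subsection{Auxiliary results}

On a cylinder $D\times J$, where $D$ is a ball or a torus, let $\cW:=H^1(J;L^2(D))\cap L^2(J;H^2(D))$. Let $\cW_0$ be the subspace of functions which vanish on the parabolic boundary. We call a real function \emph{$\Lambda$-monotone} if its difference quotients lie in $[1/\Lambda,\Lambda]$. All coefficients below are measurable in $(x,t)$.

\begin{lem}\label{lem:lin}
{\rm(a)} Let $N(x,t,\cdot)$ be $\Lambda$-monotone with $N(x,t,0)=0$, and let $F(x,t,\cdot)$ be $\Lambda$-Lipschitz with $F(\cdot,\cdot,0)\in L^2$. Then $N(\partial_tz)-\Delta z=F(z)$ has a unique solution $z\in\cW_0$, and $\|z\|_{\cW}\le C\|F(\cdot,\cdot,0)\|_{L^2}$.

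{\rm(b)} Let $\mathcal L=A\partial_t-\Delta+B$ with $1/\Lambda\le A\le\Lambda$ and $|B|\le\Lambda$. The interior $\cW$-estimate, the comparison principle, the local $L^2$--$L^\infty$ estimate, and the Krylov--Safonov H\"older and Harnack estimates hold for $\mathcal L$ in the class $\cW$.
\end{lem}

\begin{proof}
(a) If $\Lambda\partial_tz-\Delta z=g$ and $z\in\cW_0$, testing by $e^{-2kt}\partial_tz$ gives $\Lambda\|e^{-kt}\partial_tz\|_{L^2}\le\|e^{-kt}g\|_{L^2}$. Also $k\|e^{-kt}z\|_{L^2}\le\|e^{-kt}\partial_tz\|_{L^2}$. With $g=\Lambda\partial_tz-N(\partial_tz)+F(z)$ we obtain a fixed point problem with Lipschitz constant $1-\Lambda^{-2}+1/k$, which is less than one for large $k$.

(b) The interior estimate follows from (a) by cutoff and interpolation. The other statements are known for smooth coefficients, with constants independent of their smoothness \cite{KS}, \cite[Ch.~VII]{Li}. Given $z\in\cW$, mollify $A$, $B$ and $g:=\mathcal Lz$, and solve $\mathcal L_nz_n=g_n$ with $z_n-z\in\cW_0$. Then $\mathcal L_n(z_n-z)\to0$ in $L^2$, so $z_n\to z$ in $\cW$ by (a), and the statements pass to the limit.
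\end{proof}

For cylinders with a given top center, we write $\|\phi\|_r:=(\fint_{Q_r}\phi^2)^{1/2}$ and $\Phi(\phi,r):=\|\phi-\fint_{Q_r}\phi\|_r$.

\begin{lem}\label{lem:decay}
Let $H(x,\cdot)$ be $\Lambda$-monotone, with $H(\cdot,0)$ bounded, and let $\phi,E\in L^2(Q_r)$ satisfy $\partial_t(H(x,\phi)+E)=\Delta\phi$ in distributions. Then
\[
\Phi(\phi,\lambda r)\le C\lambda^{\theta_0}\Phi(\phi,r)+C\lambda^{-(d+2)/2}\|E\|_r\qquad\text{for }0<\lambda\le1/2,
\]
where $C$ and $\theta_0>0$ depend only on $\Lambda$ and $d$.
\end{lem}

\begin{proof}
By scaling, $r=1$. Solve $H(x,\phi+\partial_tz)-H(x,\phi)-\Delta z=E$ in $\cW_0$. The function $v:=\phi+\partial_tz$ satisfies $\partial_tH(x,v)=\Delta v$ and $\|v-\phi\|_1\le C\|E\|_1$. Its averages $v^\tau(t):=\fint_{t-\tau}^tv$ are locally in $\cW$ and solve $A\partial_tv^\tau=\Delta v^\tau$, where $A$ is a difference quotient of $H$. Applying Lemma \ref{lem:lin}(b) and letting $\tau\to0$, we get $\osc_{Q_\lambda}v\le C\lambda^{\theta_0}\Phi(v,1)$. The claim follows.
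\end{proof}

We shall use the standard consequence of this lemma. Suppose that it applies on every cylinder $Q_s\subset Q_r$, $r\le1$, with $H$ and $E$ depending on the cylinder and $\|E\|_s\le N_0s^{\sigma/2}$. Iteration gives $\Phi(\phi,s)\le C(s/r)^\theta(\|\phi\|_r+N_0)$ for top centers in $Q_{r/2}$, $s\le r/2$, and any fixed $\theta<\min\{\theta_0,\sigma/2\}$. Campanato's criterion turns this into a H\"older estimate with exponent $\theta$ in the parabolic metric.

\begin{lem}\label{lem:por}
Let $0<\rho\le r$ and $\Sigma\subset\R^d$. Suppose that $B_\ell(x)\setminus\Sigma$ contains a ball of radius $\ell/\Lambda$ whenever $x\in\Sigma$ and $\rho\le\ell\le r$. Then the part of $\Sigma$ in any ball of radius $r$ is covered by $C(r/\rho)^{d-\sigma}$ cubes of side $\rho$, where $C$ and $\sigma\in(0,1)$ depend only on $\Lambda$ and $d$.
\end{lem}

\begin{proof}
Divide a cube of side $\ell\in[4\rho,2r]$ into $n^d$ equal cubes, with $n=n(\Lambda,d)$ odd and large. If the central one meets $\Sigma$ at $x$, then $B_{\ell/4}(x)\setminus\Sigma$ contains one of them. So at most $n^d-1=:n^{d-\sigma}$ of them meet $\Sigma$. Start from a cube of side $2r$ and repeat until the side is less than $4\rho$.
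\end{proof}

\subsection{Existence for fixed $\eps$}\label{sec:ex}

Fix $[a_1,b_1]\subset(a,b)$ whose interior contains $h_-(0)$, $h_+(\mu^*)$ and the compact set in which the data take their values. We modify $f$ outside $[a_1,b_1]$ so that it becomes Lipschitz on $\R$. It will turn out that the solution never leaves $[a_1,b_1]$.

Let $\Pi$ be the projection onto functions with zero mean. The system is equivalent to
\[
\Pi\alpha(\eps\partial_tu)+(-\Delta)^{-1}\partial_tu-\eps^2\Delta u=-\Pi f(u),
\]
where $u-u_{0,\eps}\in\cW_0$ has zero mean and $\mu$ is defined by \eqref{eq2}. The increments of the map $v\mapsto\Pi\alpha(\eps v)+(-\Delta)^{-1}v$ are given by symmetric operators with spectrum in a fixed compact subset of $(0,\infty)$. Hence the contraction argument of Lemma \ref{lem:lin}(a) gives a unique solution. By \eqref{eq1} and since $d\le3$, we have $\mu\in L^2(0,T;H^2(\Omega))\subset L^2(0,T;C^0(\Omega))$.

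The function $z=u-u_{0,\eps}$ solves a linear equation $\mathcal Lz=g$ with $g\in L^2(0,T;L^\infty(\Omega))$. For bounded $g$ the solution, extended by zero to $t<0$, is continuous by Lemma \ref{lem:lin}(b). By comparison, $\|z\|_\infty\le C\int_0^T\|g(t)\|_\infty\,dt$. Truncating $g$, we conclude that $u\in C^0(\overline Q)$.

Two solutions in the class of Theorem \ref{main} solve the same problem with a suitably modified $f$, so they coincide.

\subsection{The equation with frozen chemical potential}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
We follow the shooting argument of \cite{AW,FM}. Let $h_0$ be the middle root of $f=m$. The points $(h_\pm(m),0)$ are saddles in the phase plane, and along monotone orbits $p=q'$ solves $p\,dp/dq=\alpha(cp)+f(q)-m$. For $c\ge0$, the unstable branch of $(h_-,0)$ meets the line $q=h_0$ at a positive height $p_-(c)\ge c(h_0-h_-)$. The stable branch of $(h_+,0)$ meets it at a height $p_+(c)\ge0$. Both heights are continuous in $c$. Since $\alpha(cp)$ increases with $c$, comparison of orbits shows that $p_-$ is strictly increasing and $p_+$ is nonincreasing. Finally,
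\[
p_+(0)^2-p_-(0)^2=2\int_{h_-(m)}^{h_+(m)}(m-f),
\]
which vanishes at $m=0$ and increases with $m$. So $p_-=p_+$ for exactly one $c\ge0$, and $c(0)=0$.

Only the values of $\alpha$ on $[0,\infty)$ matter here, so we may regard $\alpha$ as smooth on $\R$. The linearization $-\varphi''+c\alpha'(cq')\varphi'+f'(q)\varphi$ is Fredholm of index zero from $C^2_b(\R)$ to $C_b(\R)$, because both end states are saddles. Its kernel is spanned by $q'$. Its range is the annihilator of the positive, exponentially decaying function $\varphi^*(z):=q'(z)\exp(-\int_0^zc\alpha'(cq'))$. The derivative of \eqref{wave} with respect to $c$ is $\alpha'(cq')q'>0$, which is not in the range. By the implicit function theorem, the connection and its speed depend smoothly on $(m,\kappa)$, and at $\kappa=0$
\[
\partial_mc\int\alpha'(cq')q'\varphi^*=\int\varphi^*>0,\qquad
\partial_\kappa c\int\alpha'(cq')q'\varphi^*=-\int j(q)\varphi^*<0 .\qedhere
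\]
\end{proof}

In the fast variables, $U(y,s)=u(x+\eps y,t+\eps s)$, equation \eqref{eq2} reads $\cF[U]=\mu$, where
\[
\cF[U]:=\alpha(\partial_sU)-\Delta U+f(U).
\]

\begin{lem}\label{lem:comp}
Let $U,V\in\cW$ on $B_L\times(0,S)$ take values in $[a_1,b_1]$. Suppose that $U\le V$ at $s=0$ and $\cF[U]-\cF[V]\le g(s)$, with $0\le g\in L^2(0,S)$. Then, with $C$ independent of $L$ and $S$,
\[
(U-V)(y,s)\le e^{Cs}\Big(\int_0^sg+(b_1-a_1)\frac{1+|y|^2}{L^2}\Big).
\]
\end{lem}

\begin{proof}
We have $\cF[U]-\cF[V]=\mathcal L(U-V)$ with $1\le A\le\Lambda$ and $|B|\le\Lambda$. For $C=\Lambda+2d$ the right-hand side is a supersolution of $\mathcal Lz=g$, and it dominates $U-V$ on the parabolic boundary.
\end{proof}

Fix $0<m_1<m_2<m_3<\mu^*$ and $b_-\in(h_-(m_3),s_-)$, and set
\[
I:=[m_1,m_2],\qquad b_+:=h_+(0),\qquad c_*:=c(m_1)/2,\qquad c^*:=c(m_3)+1.
\]
A \emph{frozen solution} is a spatially periodic solution of $\cF[U]=m$, with a constant $m\in I$ and values in $[a_1,b_1]$.

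\begin{lem}\label{lem:front}
There are $R,\delta>0$ and, for each $\eta\in(0,c_*]$, a time $S_\eta\ge1$ such that the following holds for all $S\ge S_\eta$ and all frozen solutions on $\R^d\times[0,S]$.
\begin{itemize}
\item[(i)] If $U(\cdot,0)\ge b_+$ in $B_R$, then $U(\cdot,S)\ge b_++\delta$ in $B_{(c(m)-\eta)S+R}$.
\item[(ii)] If $U(\cdot,0)\le b_-$ in $B_{(c(m)+\eta)S}$, then $U(0,S)\le b_--\delta$.
\item[(iii)] If $U(\cdot,0)\le b_-$ in $B_{(c(m)-\delta)S}$, and if $\inf_{B_R(y)}U(\cdot,S)<b_++\delta$ whenever $|y|\le c^*S$, then $U(0,S)\le b_--\delta$.
\end{itemize}
\end{lem}

\begin{proof}
We start with two observations. First, compare $U$ by Lemma \ref{lem:comp} with the solutions of $\alpha(V')+f(V)=m$ starting from $a_1$, $b_\pm$ and $b_1$. For each $\xi>0$ and each large $S'$ we find $L$ such that, uniformly in $m\in I$,
\begin{equation}\label{relax}
\begin{gathered}
h_-(m)-\xi\le U(\cdot,S')\le h_+(m)+\xi,\\
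|U(y,S')-h_\pm(m)|\le\xi\quad\text{if }\pm(U(\cdot,0)-b_\pm)\ge0\text{ in }B_L(y).
\end{gathered}
\end{equation}
Second, let $\varrho$ be smooth, with $\varrho(y)=|y|$ for $|y|\ge1$ and $0\le\varrho\le1$ in $B_1$. If $q$ is the wave for a value $m'$, put
\[
\underline U:=q\big(c(m')s+R_1-\varrho(y)\big),\qquad \overline U:=q\big(\varrho(y)-R_1-c(m')(S-s)\big).
\]
For both functions $\cF$ differs from $m'$ by $q''(1-|\nabla\varrho|^2)\pm q'\Delta\varrho$. This error tends to zero as $R_1\to\infty$, uniformly in $y$ and in $0\le s\le S<\infty$. Indeed, either $|y|\ge R_1/2$ or the argument of $q$ has modulus at least $R_1/2$. So for large $R_1$ we have a subsolution if $m'<m$ and a supersolution if $m'>m$.

Given $\eta$, we choose $m'\in[m_1/2,m_3]$ from a finite set, in such a way that $|c(m')-c(m)|\le\eta/2$ and $|m'-m|$ is bounded away from zero. All constants are then uniform in $m$. We require $b_++\delta<h_+(m_1/2)$ and $b_--\delta>h_-(m_3)$.

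(i) Take $m'<m$. The function $\underline U(\cdot,0)$ lies below $h_+(m')<h_+(m)$ and tends to $h_-(m')<h_-(m)$ at infinity. By \eqref{relax} there are $L_\eta$ and $S'$ such that $U(\cdot,0)\ge b_+$ in $B_{L_\eta}$ implies $U(\cdot,S')\ge\underline U(\cdot,0)$. By comparison, $U(\cdot,S)\ge b_++\delta$ in $B_{(c(m)-\eta/2)S-C_\eta}$. Now set $R:=L_{c_*}$. If $U(\cdot,0)\ge b_+$ in $B_R$, the case $\eta=c_*$ shows that $U\ge b_+$ in $B_{L_\eta}$ after a time depending only on $\eta$. Restarting from that time gives (i).

(ii) Take $m'>m$. By \eqref{relax}, at a fixed time $S'$ we have $U\le h_-(m')\le\overline U$ in $B_{(c(m)+\eta)S-L}$. Outside this ball the argument of $q$ is at least $\eta S/2-C_\eta$. For large $S$, the function $\overline U$ is there close to $h_+(m')>h_+(m)$, and again $U\le\overline U$. Hence $U(0,S)\le q(1-R_1)\le b_--\delta$, if $R_1$ was chosen large.

(iii) Let $S_1$ be the time found in (i) for $\eta=c_*$. By (i) and the hypothesis, $\inf_{B_R(y)}U(\cdot,s)<b_+$ for $|y|\le c^*S$ and $s\le S-S_1$. Let $V$ solve $\alpha(V')+f(V)=m$ with $V(0)=b_1$, so that $V$ decreases to $h_+(m)$. The function $V-U\ge0$ solves a homogeneous linear equation. Harnack's inequality gives
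\[
(V-U)(y,s)\ge\frac1C\sup_{B_R(y)}(V-U)(\cdot,s-S_1)\ge\frac{h_+(m_1)-b_+}C=:2\xi_0
\]
for $|y|\le c^*S$ and $S_1+1\le s\le S$, with $C\ge1$. Therefore, for a fixed $S_2$,
\begin{equation}\label{gap}
U\le h_+(m)-\xi_0\qquad\text{in }B_{c^*S}\times[S_2,S].
\end{equation}
Fix $m_0\in I$, and let $\tilde f=f+\kappa j$ be as in Lemma \ref{lem:wave}, with $j$ supported in $(h_+(m_0)-\xi_0/2,h_+(m_0))$. Its speed satisfies $\tilde c(m_0)<c(m_0)$. By continuity there are $m'\in(m_0,m_3)$ and $\delta_0>0$ such that, for all $m$ near $m_0$,
\[
m\le m'-\delta_0,\qquad \tilde c(m')\le c(m)-2\delta_0,\qquad h_+(m)\le h_+(m_0)+\xi_0/2 .
\]
For these $m$, $U$ also solves the equation with $\tilde f$ in the cylinder \eqref{gap}. We repeat the proof of (ii) in this cylinder, with $S'\ge S_2$ and with the wave of $\tilde f$ at $m'$. On the lateral boundary the argument of the wave is at least $S-R_1$, so there $\overline U\ge h_+(m)\ge U$ for large $S$. This proves (iii) for $m$ near $m_0$ and $\delta\le\delta_0$. Finitely many such neighborhoods cover $I$.
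\end{proof}

\section{Uniform estimates}\label{sec:est}

Fix $T$, and choose $m_1<\min\{m_T,\min\mu_0\}$ and $m_2>M$. We drop the index $\eps$ from the solution of Section \ref{sec:ex} and always take $\eps$ small. For $t<0$ we set $u=u_{0,\eps}$ and $\mu=\mu_0$, so that
\begin{equation}\label{ext}
\partial_t\big(u+\min\{t,0\}\Delta\mu_0\big)=\Delta\mu\qquad\text{in }\Omega\times(-\infty,T).
\end{equation}
Consider the continuous functions
\[
\bar\mu(x,t):=\fint_{Q_{\sqrt\eps}(x,t)}\mu,\qquad
\Theta(x,t):=\Big(\fint_{t-\eps}^t\|\mu(s)-\bar\mu(x,t)\|^2_{L^\infty(B_{\sqrt\eps}(x))}\,ds\Big)^{1/2}.
\]
Let $T_\eps\le T$ be the largest time such that
\begin{equation}\label{boot}
a_1\le u\le b_1,\qquad \Theta\le|\log\eps|^{-1},\qquad m_1\le\bar\mu\le m_2\qquad\text{in }\Omega\times(-\infty,T_\eps].
\end{equation}
These inequalities are strict for $t\le0$, so $T_\eps>0$. In this section all times are at most $T_\eps$.

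\subsection{The first estimate: the width of the layer}

By \eqref{boot}, $\bar\mu$ varies by at most $C/|\log\eps|$ over distances $\sqrt\eps$ and times $\eps/2$. Pass to the fast variables around $(x,t)$, with $t\ge0$, and let $m=\bar\mu(x,t)$. For fixed $S$ it follows that
\[
\int_0^S\|\cF[U]-m\|_{L^\infty(B_{1/\sqrt\eps})}\,ds\le C_S/|\log\eps| .
\]
Let $\tilde U$ solve $\cF[\tilde U]=m$ with $\tilde U(\cdot,0)=U(\cdot,0)$. It exists by Lemma \ref{lem:lin}(a), and by comparison with $a_1$ and $b_1$ it is a frozen solution. Lemma \ref{lem:comp} gives
\begin{equation}\label{freeze}
U-\tilde U\to0\quad\text{as }\eps\to0,\text{ uniformly for bounded }(y,s)\text{ and uniformly in }(x,t).
\end{equation}
We introduce the closed sets
\[
G(t):=\{x:u(\cdot,t)\ge b_+\text{ in }B_{R\eps}(x)\}\ \subset\ P(t):=\{x:u(x,t)\ge b_-\}.
\]
Fix $\eta\in(0,c_*]$. Let $t\ge0$, $S_\eta\eps\le\tau\le2S_\eta\eps$ and $\bar c:=c(\bar\mu(x,t))$. For small $\eps$, Lemma \ref{lem:front} and \eqref{freeze} yield
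\begin{align}
x\in G(t)&\ \Longrightarrow\ \overline B_{(\bar c-\eta)\tau}(x)\subset G(t+\tau),\label{Fa}\\
x\in P(t+\tau)&\ \Longrightarrow\ \dist(x,P(t))\le(\bar c+\eta)\tau,\label{Fb}\\
x\in P(t+\tau)\setminus G(t+\tau)^{c^*\tau}&\ \Longrightarrow\ \dist(x,P(t))\le(\bar c-\delta)\tau.\label{Fc}
\end{align}
For the rest of this section we take $\eta:=\min\{\delta/2,c_*\}$ and $\tau_0:=S_\eta\eps$.

We first treat the initial layer. By \eqref{data}, at distance greater than $C\eps$ from $\partial K_0$ we have $u_{0,\eps}\ge h_+(m_1)>b_+$ in $K_0$ and $u_{0,\eps}\le h_-(m_2)<b_-$ outside. These two constants are respectively a subsolution and a supersolution of $\cF=m$ for every $m\in I$. Lemma \ref{lem:comp}, with a large fixed $L$, gives $C_1$ such that
\begin{equation}\label{init}
K^-:=\{x\in K_0:\dist(x,\partial K_0)\ge C_1\eps\}\subset G(t)\subset P(t)\subset K_0^{C_1\eps}\qquad\text{for }t\le\tau_0 .
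\end{equation}

\begin{lem}\label{lem:width}
There is $D$, independent of $\eps$, such that $P(t)\subset G(t)^{D\eps}$ for all $t\le T_\eps$.
\end{lem}

\begin{proof}
Let $D:=\max\{2C_1,c^*S_\eta\}$. For $t\le\tau_0$ the claim follows from \eqref{init}, since $\partial K_0$ is $C^2$. Assume it at a time $t\ge0$, and let $x\in P(t+\tau_0)$. If $x\in G(t+\tau_0)^{c^*\tau_0}$, we are done. Otherwise \eqref{Fc} gives $x'\in G(t)$ with $|x-x'|\le D\eps+(\bar c-\delta)\tau_0$. For small $\eps$ we have $c(\bar\mu(x',t))\ge\bar c-\delta/2$. By \eqref{Fa}, $G(t+\tau_0)$ contains the ball of radius $(\bar c-\delta)\tau_0$ around $x'$. Hence $\dist(x,G(t+\tau_0))\le D\eps$.
\end{proof}

Any interval of length at least $\tau_0$ can be divided into steps of length between $\tau_0$ and $2\tau_0$. Iterating \eqref{Fa} and \eqref{Fb}, and using Lemma \ref{lem:width}, we obtain
\begin{equation}\label{growth}
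G(s)^{c_*(t-s)}\subset G(t)\subset P(t)\subset G(s)^{C(t-s)}\qquad\text{for }s\ge0,\ t\ge s+\tau_0 .
\end{equation}
Together with \eqref{init}, this implies
\begin{equation}\label{init2}
K^-\subset G(t)\subset P(t)\subset K_0^{C(t^++\eps)}\qquad\text{for all }t\le T_\eps.
\end{equation}

\subsection{The second estimate: the volume of the layer}

\begin{lem}\label{lem:thin}
There is $\sigma\in(0,1)$ with the following property. Let $t_0\le T_\eps$ and $\sqrt\eps\le r\le1$. There is a union $\Sigma$ of at most $Cr^{d+\sigma}\eps^{-d}$ cubes of side $\eps$ such that, for each $x\in B_r(x_0)\setminus\Sigma$, either $u(x,\cdot)\ge b_+$ throughout $[t_0-r^2,t_0]$ or $u(x,\cdot)\le b_-$ throughout this interval.
\end{lem}

\begin{proof}
We may assume that $r$ is small. Let $t_1:=t_0-r^2-\tau_0$. Put $G':=G(t_1)$ if $t_1\ge0$ and $G':=K^-$ otherwise. Since $\tau_0\le Cr^2$, \eqref{growth} and \eqref{init2} give
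\[
G'\subset G(t)\subset P(t)\subset(G')^{Cr^2}\qquad\text{for }t_0-r^2\le t\le t_0 .
\]
It therefore suffices to cover $(G')^{Cr^2}\setminus G'$.

Let $x\in G'$ and $\tau_0\le\ell\le r$. If $t_1\ge\ell$, then \eqref{growth} gives a point $x'\in G(t_1-\ell)$ with $|x-x'|\le C\ell$ and $B_{c_*\ell}(x')\subset G'$. If $t_1<\ell$, then $x\in K_0^{C\ell}$ by \eqref{init2}, and $K^-\subset G'$ contains a ball of radius $\ell$ within distance $C\ell$ of $x$. Thus Lemma \ref{lem:por} applies to $(G')^{Cr^2}\setminus G'$, with $\rho$ a large multiple of $r^2$. The resulting cubes have side at least $\eps$ and total volume at most $Cr^{d+\sigma}$.
\end{proof}

In the fast variables, $U$ is bounded and $\cF[U]$ is bounded in $L^2$ on unit cylinders, by \eqref{boot} and, for negative times, by \eqref{data}. The interior $\cW$-estimate shows that the mean of $\eps^2(|\partial_tu|^2+|\nabla u|^2)$ over any space-time cube of side $\eps$ is bounded. In particular,
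\begin{equation}\label{onSigma}
\fint_{Q_r}1_\Sigma\,\big(1+\eps^2|\nabla u|^2\big)\le Cr^\sigma .
\end{equation}

\subsection{Further estimates: the chemical potential}

Let $p:=\mu-f(u)$. For cylinders with top center $(x_0,t_0)$ define
\[
\cD(r):=\|p\|_r+\|\eps\partial_tu\|_r+\|\eps\nabla u\|_r,\qquad \cE(r):=\Phi(\mu,r)+\cD(r).
\]
By \eqref{boot} and the bound just obtained, $\cE(1)\le C$.

\begin{lem}\label{lem:holder}
There is $\theta>0$ such that $\cE(r)\le Cr^\theta$ for all $x_0$, all $t_0\le T_\eps$ and $\sqrt\eps\le r\le1$.
\end{lem}

\begin{proof}
Fix $r$ and let $\Sigma$ be given by Lemma \ref{lem:thin}. Extend $h_+$ from $[0,f(b_1)]$, and $h_-$ from $[f(a_1),f(b_-)]$, to $\Lambda$-monotone functions on $\R$. Let $H(x,\cdot)$ be the first extension if $u(x,t_0)\ge b_+$, and the second one otherwise. Outside $\Sigma$ we have $u=H(x,f(u))$, so
\begin{equation}\label{slave}
|u-H(x,\mu)|\le C(|p|+1_\Sigma)\qquad\text{in }Q_r .
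\end{equation}
Let $m:=\fint_{Q_r}\mu$. By \eqref{boot}, $\dist(m,I)\le C/|\log\eps|$. Hence $\bar u(x):=H(x,m)$ satisfies $f(\bar u)=m$. Consider the relative energy density
\[
e:=\psi(u)-\psi(\bar u)-m(u-\bar u)+\tfrac{\eps^2}2|\nabla u|^2 .
\]
It is bounded below. It is nonnegative outside $\Sigma$, where $u$ and $\bar u$ lie in the same interval of convexity of $\psi$. By \eqref{slave}, $\fint_{Q_r}|e|\le C\cE(r)^2+Cr^\sigma$.

Let $0\le\zeta\le1$ be a cutoff which equals one in $Q_{r/2}$, vanishes near the parabolic boundary of $Q_r$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\le C/r^2$. For $t>0$, equations \eqref{eq1}--\eqref{eq2} give
\begin{multline*}
\frac d{dt}\int\zeta^2e+\int\zeta^2\big(|\nabla\mu|^2+\alpha(\eps\partial_tu)\partial_tu\big)\\
=\int e\,\partial_t\zeta^2-2\int\zeta\nabla\zeta\cdot\big((\mu-m)\nabla\mu+\eps^2\partial_tu\nabla u\big).
\end{multline*}
For $t<0$ we simply have $\frac d{dt}\int\zeta^2e=\int e\,\partial_t\zeta^2$. We integrate in time and use $\int\zeta^2e(t_0)\ge-Cr^{d+\sigma}$, the inequality $\alpha(v)v\ge v^2$, and Young's inequality. After multiplication by $\eps/|Q_r|$, this gives
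\begin{equation}\label{cacc}
\fint_{Q_r}1_{\{t>0\}}\zeta^2\big(\eps|\nabla\mu|^2+\eps^2|\partial_tu|^2\big)\le C\frac\eps{r^2}\big(\cE(r)^2+r^\sigma\big).
\end{equation}
Next, for $t>0$ we test $p=\alpha(\eps\partial_tu)-\eps^2\Delta u$ by $\zeta^2p$:
\[
\int\zeta^2\big(p^2+\eps^2f'(u)|\nabla u|^2\big)=\int\zeta^2\big(p\,\alpha(\eps\partial_tu)+\eps^2\nabla u\cdot\nabla\mu\big)+2\eps^2\int\zeta p\,\nabla u\cdot\nabla\zeta .
\]
Here $f'(u)\ge1/C-C1_\Sigma$. The contribution of $\Sigma$ is controlled by \eqref{onSigma}, and the right-hand side by Young's inequality and \eqref{cacc}. For $t<0$ we have $\partial_tu=0$, and \eqref{data} gives $\fint_{B_r}(p^2+\eps^2|\nabla u|^2)\le C\eps/r\le Cr$. Altogether,
\begin{equation}\label{Ddecay}
\cD(r/2)\le C\frac{\sqrt\eps}r\,\cE(r)+Cr^{\sigma/2}.
\end{equation}

By \eqref{ext}, Lemma \ref{lem:decay} applies to $\mu$ in $Q_{r/2}$ with $E=u-H(x,\mu)+\min\{t,0\}\Delta\mu_0$. If $t_0<0$, we subtract from $E$ the time-independent function $t_0\Delta\mu_0$. By \eqref{slave}, $\|E\|_{r/2}\le C\cD(r/2)+Cr^{\sigma/2}$. With \eqref{Ddecay}, we find for $\lambda\le1/4$ that
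\[
\cE(\lambda r)\le\Big(C\lambda^{\theta_0}+C_\lambda\frac{\sqrt\eps}r\Big)\cE(r)+C_\lambda r^{\sigma/2}.
\]
Fix $\theta<\min\{\theta_0,\sigma/2\}$. Choose first $\lambda$ and then $R_2$ so that the factor in parentheses is at most $\lambda^\theta$ for $r\ge R_2\sqrt\eps$. Iteration proves the claim for these $r$. The remaining radii are comparable to $R_2\sqrt\eps$, and follow by inclusion.
\end{proof}

Comparing the means of $\mu$ over nested cylinders, we deduce
\begin{equation}\label{equi}
|\bar\mu(x,t)-\bar\mu(y,s)|\le C\big(|x-y|+|t-s|^{1/2}+\sqrt\eps\big)^\theta .
\end{equation}
Since $d\le3$, we have $\|v\|^2_{L^\infty(B_{\sqrt\eps})}\le C\fint_{B_{2\sqrt\eps}}(v^2+\eps^2|\Delta v|^2)$. By \eqref{ext} and Lemma \ref{lem:holder} with $r=2\sqrt\eps$, it follows that
\begin{equation}\label{Theta}
\Theta\le C\eps^{\theta/2}.
\end{equation}
So the bound on $\Theta$ in \eqref{boot} is strict.

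The bounds on $u$ are strict as well. For $t\ge\eps$, apply \eqref{freeze} from time $t-\eps$ and compare $\tilde U$ with the spatially constant solutions starting from $a_1$ and $b_1$. These move inward by a fixed amount in unit time. For $t<\eps$, start from time zero, where $u$ lies in a fixed compact subset of $(a_1,b_1)$. We conclude that
\begin{equation}\label{stop}
\text{either }T_\eps=T,\text{ or }\bar\mu(\cdot,T_\eps)\text{ takes one of the values }m_1,m_2 .
\end{equation}
By \eqref{equi}, $T_\eps$ is bounded away from zero.

\section{The passage to the limit}\label{sec:lim}

We prove Theorem \ref{main}, taking Theorem \ref{aux} for granted. We restore the index $\eps$ and extend $\bar\mu_\eps$, $G_\eps$ and $P_\eps$ as constants in time after $T_\eps$.

By \eqref{growth} and \eqref{init2}, the Hausdorff distance between $G_\eps(s)$ and $G_\eps(t)$ is at most $C(|t-s|+\eps)$. (If $\tau_0\le s<t<s+\tau_0$, compare both with $G_\eps(s-\tau_0)$.) In view of \eqref{equi} and the Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which
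\[
T_\eps\to T_*>0,\qquad \bar\mu_\eps\to\mu\ \text{ uniformly},\qquad G_\eps(t)\to K(t)\ \text{ uniformly in }t .
\]
Here $\mu$ is continuous with values in $I$, $\mu(0)=\mu_0$, and $K(0)=K_0$. By Lemma \ref{lem:width}, also $P_\eps(t)\to K(t)$. Let $T'>0$ be such that $T'\le T_\eps$ for all small $\eps$ in the subsequence. We show that $(\mu,K)$ is a kinetic solution on $[0,T']$.

\emph{Property (S2).} Let $x\in K(t)$, $t>0$, and choose $x_\eps\in P_\eps(t)$ converging to $x$. Fix $\eta$ and divide $[0,t]$ into steps of length between $S_\eta\eps$ and $2S_\eta\eps$. Using \eqref{Fb} backward in time, we construct a polygonal path ending at $x_\eps$, with nodes in $P_\eps$ and speed at most $c(\mu)+\eta+o(1)$. Letting first $\eps\to0$ and then $\eta\to0$ along subsequences, we obtain the required path.

\emph{Property (S3).} Let $|\gamma'|\le\lambda c(\mu)$ on $[s,t]$, and let $x_\eps\in G_\eps(s)$ converge to $\gamma(s)$. Take $\eta=(1-\lambda)c_*$ and divide $[s,t]$ as above. For small $\eps$, induction on \eqref{Fa} shows that $\gamma+x_\eps-\gamma(s)$ lies in $G_\eps$ at all nodes. Hence $\gamma(t)\in K(t)$.

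\emph{Convergence and property (S1).} Statement (i) of the theorem on $[0,T']$ follows from \eqref{equi} and \eqref{Theta}. Statement (iii) holds because the superlevel sets lie between $G_\eps(t)$ and $P_\eps(t)$.

For (ii), let $t>0$. If $t>\vartheta(x)$, then \eqref{growth} shows that $u_\eps\ge b_+$ in a fixed neighborhood of $(x,t)$ for small $\eps$. If $t<\vartheta(x)$, then $x\notin K(t)$, and $u_\eps\le b_-$ in a fixed neighborhood. We apply \eqref{freeze} and \eqref{relax} over a time $S'\eps$, with $S'$ large. This gives $u_\eps\to h_\pm(\mu)$ uniformly in a smaller neighborhood. The graph of $\vartheta$ is a null set and $u_\eps$ is bounded, so (ii) follows. Now (S1) is the limit of the identity $u_\eps(t)-u_{0,\eps}=\Delta\int_0^t\mu_\eps$.

\emph{Conclusion.} We may take any $T'<T_*$. By Theorem \ref{aux} and continuity, $m_1<m_T\le\mu\le M<m_2$ up to time $T_*$. This excludes the second alternative in \eqref{stop}. So $T_\eps=T$ for small $\eps$ in the subsequence, and we may take $T'=T$. The initial sequence was arbitrary and the kinetic solution is unique. Hence $T_\eps=T$ for all small $\eps$, and the whole family converges. By \eqref{boot}, $u_\eps$ solves the problem with the original potential. Since $T$ is arbitrary, Theorem \ref{main} is proved.\qed

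\section{Positivity and uniqueness for the limit problem}\label{sec:uni}

We prove Theorem \ref{aux}. Let $(\mu,K)$ be a kinetic solution, extended by $(\mu_0,K_0)$ to $t<0$. By (S1), the average $\mu^\tau(t):=\fint_{t-\tau}^t\mu$ belongs to $\cW$ and satisfies, for $t>0$,
\begin{equation}\label{stek}
A\partial_t\mu^\tau-\Delta\mu^\tau=-\frac{(h_+-h_-)(\mu(t-\tau))}\tau\,1_{K(t)\setminus K(t-\tau)}-\Big(1-\frac t\tau\Big)^+\Delta\mu_0 .
\end{equation}
Here $A$ is the difference quotient, between $\mu(t-\tau)$ and $\mu(t)$, of $h_+$ in $K(t)$ and of $h_-$ outside. The first term on the right is nonpositive. By comparison $\mu^\tau\le M+O(\tau)$, whence $\mu\le M$.

On $[0,M]$ the functions $h_\pm$ are smooth and $\Lambda$-monotone, and $c(m)=k(m)m$ with $k$ smooth and positive. From now on, no constant depends on the particular solution, and in particular on $\min\mu$.

\subsection{The shape of the growing phase}

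\begin{lem}\label{lem:ball}
There is $r_0>0$ such that for every $x\in K(t)$ there is a $1$-Lipschitz curve $y:[0,r_0]\to\R^d$ with $y(0)=x$ and $B_{\ell/C}(y(\ell))\subset K(t)$ for all $\ell\le r_0$. If $\mu$ satisfies a parabolic H\"older estimate with exponent $\theta\in(0,1)$, the radius can be replaced by $\ell-C\ell^{1+\nu}$, where $\nu=\theta/(2+\theta)$ and $C$ depends also on that estimate.
\end{lem}

\begin{proof}
Let $\gamma$ be given by (S2). For $r_0$ small, $\gamma(0)$ lies in a closed ball of radius $r_0$ contained in $K_0$. The curve $y$ runs backward along $\gamma$ at unit speed, then goes straight to the center of this ball, and then stops. Fix $\ell$ and write $y=y(\ell)$. By construction there are $s\in[0,t]$ and a splitting $\ell=\ell_1+\ell_2$ such that $\gamma|_{[s,t]}$ has length $\ell_2$ and
\[
\gamma(s)\in\overline B_{\ell_1}(y)\subset K(s).
\]
Here either $\ell_1=0$, in which case the ball is a point, or $s=0$.

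The function $w(\cdot,t'):=\int_s^{t'}\mu$ is nonnegative, and $|\Delta w|\le C$ by (S1). In particular $w$ is $C^1$. The elliptic Harnack and gradient estimates give $|\nabla w|\le C(w/r+r)$ for all $r>0$, that is, $|\nabla w|\le C\sqrt w$. With $w_0:=w(y,t)$ we get $|\nabla w|\le C(\sqrt{w_0}+\ell)$ in $\overline B_\ell(y)\times[s,t]$. Let $\zeta$ be any Lipschitz path in $\overline B_\ell(y)$ of length at most $\ell$. Differentiating $w$ along $\zeta$, we find
\begin{equation}\label{path}
\Big|\int_s^t\mu(\zeta(t'),t')\,dt'-w_0\Big|\le C\ell(\sqrt{w_0}+\ell).
\end{equation}

Let $k_1$ and $k_2$ be the minimum and maximum of $k(\mu)$ on $\overline B_\ell(y)\times[s,t]$. Given a unit vector $\mathbf e$ and $\lambda\in(1/2,1)$, start from $y+\ell_1\mathbf e$ at time $s$, move in the direction $\mathbf e$ with speed $\lambda c(\mu)$, and stop on reaching $\partial B_\ell(y)$. By (S3), this path lies in $K(t)$. If every such path reaches $\partial B_\ell(y)$, we are done. If one does not, its length $\ell'<\ell$ is at least $\lambda k_1\int_s^t\mu(\zeta,\cdot)$, and \eqref{path} gives $w_0\le C\ell$. Applying \eqref{path} to this path and to $\gamma$, we obtain
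\[
\ell'\ge\lambda k_1(w_0-C\ell^{3/2}),\qquad \ell_2\le k_2(w_0+C\ell^{3/2}).
\]
Letting $\lambda\to1$, we see that $K(t)$ contains the ball with center $y$ and radius $(k_1/k_2)\ell-C\ell^{3/2}$. This proves the first claim, after reducing $r_0$.

For the second claim, let $\xi$ be the oscillation of $\mu(y,\cdot)$ on $[s,t]$. By positivity and the H\"older estimate, $\mu(y,\cdot)\ge\xi/2$ on a subinterval of length $(\xi/C)^{2/\theta}$. So $\xi^{1+2/\theta}\le Cw_0\le C\ell$, and therefore $k_1/k_2\ge1-C\ell^\nu$.
\end{proof}

If $0\le t-s\le r^2\le1$, then $K(t)\subset K(s)^{Cr^2}$ by (S2). The first claim of Lemma \ref{lem:ball}, applied to $K(s)$, and Lemma \ref{lem:por} give
\begin{equation}\label{swept}
|B_r(x)\cap K(t)\setminus K(s)|\le Cr^{d+\sigma}
\end{equation}
for some $\sigma\in(0,1)$. In particular $u$ is continuous in time with values in $L^1(\Omega)$, and (S1) holds for every $t$.

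On $Q_r(x_0,t_0)$, $t_0\ge0$, let $H(x,\cdot)$ be $h_+$ in $K(t_0)$ and $h_-$ outside, extended from $[0,M]$ to $\Lambda$-monotone functions. Then Lemma \ref{lem:decay} applies to $\mu$ with $E=u-H(x,\mu)+\min\{t,0\}\Delta\mu_0$, and $\|E\|_r\le Cr^{\sigma/2}$ by \eqref{swept}. So $\mu$ satisfies a uniform H\"older estimate, and the second claim of Lemma \ref{lem:ball} is available.

Let now $x\in\partial K(t)$. Since $x$ lies in no open ball contained in $K(t)$, the numbers $d_\ell:=|y(\ell)-x|$ satisfy $\ell-C\ell^{1+\nu}\le d_\ell\le\ell$. Let $\mathbf e_\ell:=(y(\ell)-x)/d_\ell$. For small $\ell$ and $\ell/2\le\ell'\le\ell$,
\[
d_\ell d_{\ell'}|\mathbf e_\ell-\mathbf e_{\ell'}|^2=|y(\ell)-y(\ell')|^2-(d_\ell-d_{\ell'})^2\le C\ell^{2+\nu}.
\]
Summing over dyadic scales, we find a unit vector $\mathbf e$ with $|\mathbf e_\ell-\mathbf e|\le C\ell^{\nu/2}$. This proves \eqref{cone}.

\begin{lem}\label{lem:tube}
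Let $g>0$ be continuous on $\Omega$, with $g(x)\le2g(x')$ whenever $|x-x'|\le4\max g$. Let $\Sigma:=\{0<\dist(\cdot,K(t))\le g\}$. Then $\int_{\Sigma\cap B_r}1/g\le Cr^{d-1}$ for all balls of radius $r\le1$.
\end{lem}

\begin{proof}
Choose a finite $1/4$-dense set of unit vectors $\mathbf e_j$. Let $\Sigma_j$ be the set of $x\in\Sigma$ such that $x+\ell\mathbf e_j\in K(t)$ for $4g(x)<\ell\le r_1$. By \eqref{cone} at a point of $K(t)$ nearest to $x$, these sets cover $\Sigma$. Let $Y$ be the intersection of $\Sigma_j$ with a segment of length $r_1$ parallel to $\mathbf e_j$. Since $Y$ does not meet $K(t)$, its diameter is at most $4\sup_Yg\le8\inf_Yg$. Hence the integral of $1/g$ over $Y$ is at most $8$, and Fubini's theorem gives the claim.
\end{proof}

\subsection{A linear estimate}

\begin{lem}\label{lem:green}
Let $1/\Lambda\le A\le\Lambda$, and suppose that $\int_{B_r(x)}|A(\cdot,t)-A(\cdot,s)|\le\Lambda r^{d+\sigma}$ whenever $|t-s|\le r^2\le1$. Let $F$ be bounded, with $\int_{B_r(x)}|F(\cdot,t)|\le\rho r^{d-1}$ for all $x$, $t$ and $r\le1$. Then the solution $z\in\cW_0$ of $A\partial_tz-\Delta z=F$ in $Q$ satisfies
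\[
|z(x,t)-z(y,s)|\le C\rho\big(\omega(|x-y|)+|t-s|^{1/2}\big),\qquad |\nabla z|\le C\rho\log\big(2+\|F\|_\infty/\rho\big),
\]
where $C$ depends only on $\Lambda,\sigma,d,T$.
\end{lem}

\begin{proof}
Extend $A$ as a constant in time and $F$ by zero. Mollification preserves the hypotheses, so we may assume that both are smooth.

\emph{Step 1.} We claim that smooth solutions of $\partial_t(A\phi)=\Delta\phi$ satisfy
\begin{equation}\label{mean}
|\phi(X)|\le C\fint_{Q_r(X)}|\phi|\qquad\text{for }r\le1 .
\end{equation}
On a cylinder $Q_s(Y)$ with top time $t_0$, use Lemma \ref{lem:decay} with $H(x,\phi)=A(x,t_0)\phi$. Then $\|E\|_s\le Cs^{\sigma/2}\sup|\phi|$, and so $\osc_{Q_{\lambda s}(Y)}\phi\le C\lambda^\theta\sup_{Q_s(Y)}|\phi|$. Let $s(Y)$ be the largest radius with $Q_{s(Y)}(Y)\subset Q_r(X)$, and choose $Y$ which maximizes $s(Y)^{d+2}|\phi(Y)|$. Then $|\phi|\le2^{d+2}|\phi(Y)|$ in $Q_{s(Y)/2}(Y)$. Hence $|\phi|\ge|\phi(Y)|/2$ in $Q_{\lambda s(Y)}(Y)$ for a fixed $\lambda$, and
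\[
r^{d+2}|\phi(X)|\le s(Y)^{d+2}|\phi(Y)|\le C\int_{Q_r(X)}|\phi| .
\]

\emph{Step 2.} We have $z(x,t)=\int_0^t\int_\Omega\mathcal GF$, where the fundamental solution $\mathcal G\ge0$ satisfies $-\partial_s(A\mathcal G)=\Delta\mathcal G$ and $\int_\Omega A\mathcal G=1$ for $s<t$. Cover $\Omega$ with bounded overlap by balls of radius $r=\frac14\min\{1,\sqrt{t-s}\}$, and use \eqref{mean} with time reversed. This gives
\[
\int_\Omega\mathcal G|F|(\cdot,s)\le C\rho r^{d-1}r^{-d-2}\int_s^{s+r^2}\!\!\int_\Omega\mathcal G\le\frac{C\rho}{\sqrt{t-s}} .
\]
Consequently, if $F$ is supported in a time interval of length $\ell^2$, then
\begin{equation}\label{slab}
|z|\le C\min\{\rho\ell,\|F\|_\infty\ell^2\}.
\end{equation}

\emph{Step 3.} Fix $t$ and let $\ell_j:=2^{-j}\sqrt t$ for $j\ge0$. Let $z_j$ be the solution generated by the part of $F$ in the time interval $(t-\ell_j^2,t-\ell_{j+1}^2)$. After this interval, $\partial_tz_j$ solves the equation of Step 1. By \eqref{mean} and the interior $\cW$-estimate, at all times $t'\ge t$ we have $|\partial_tz_j|+|\Delta z_j|\le C\ell_j^{-2}\|z_j\|_\infty$, and hence $|\nabla z_j|\le C\ell_j^{-1}\|z_j\|_\infty$. Using \eqref{slab} for each $z_j$, and also for the part of $F$ in $(t,t')$, we obtain
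\begin{gather*}
|z(x,t)-z(y,t)|\le C\rho\sum_j\min\{\ell_j,|x-y|\},\qquad |\nabla z(x,t)|\le C\sum_j\min\{\rho,\|F\|_\infty\ell_j\},\\
|z(x,t')-z(x,t)|\le C\rho\sqrt{t'-t}+C\rho\sum_j\min\{\ell_j,(t'-t)/\ell_j\}.
\end{gather*}
Summing the series proves the lemma.
\end{proof}

\subsection{Regularity and positivity}

The coefficient $A$ in \eqref{stek} satisfies the hypothesis of Lemma \ref{lem:green} uniformly in $\tau$, by \eqref{swept} and the H\"older estimate for $\mu$. By Lemma \ref{lem:tube} with $g=C\tau$, the equation for $z=\mu^\tau-\mu_0$ has a right-hand side with $\rho\le C$. Letting $\tau\to0$, we obtain \eqref{loglip}.

The function $v:=-\log\mu^\tau$ belongs to $\cW$, since $\nabla\mu^\tau$ is bounded. By \eqref{stek} and the convexity of $-\log$,
\[
A\partial_tv-\Delta v\le F:=\frac C{\tau\mu^\tau}1_{K(t)\setminus K(t-\tau)}+\frac C{\mu^\tau}1_{\{t<\tau\}} .
\]
Recall that $\mu$ is positive and uniformly continuous, and let $\tau$ be small depending on the solution. Then the last term is at most $2C/\min\mu_0$. Moreover, $g:=2\tau\mu^\tau(\cdot,t)\max k$ satisfies the hypothesis of Lemma \ref{lem:tube}, and $\dist(\cdot,K(t-\tau))\le g$ in $K(t)$ by (S2). So $F$ satisfies the hypothesis of Lemma \ref{lem:green} with a constant $\rho$ which does not depend on the solution. By comparison, $v\le-\log\min\mu_0+C$. Letting $\tau\to0$ completes the proof of \eqref{bounds}.

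\subsection{Uniqueness}

For a $1$-Lipschitz curve $\Gamma:[0,\infty)\to\R^d$, consider the problem
\begin{equation}\label{ode}
\ell'(t)=c\big(\mu(\Gamma(\ell(t)),t)\big),\qquad\ell(0)=0 .
\end{equation}
By \eqref{loglip} and Osgood's criterion, its solution is unique, obeys the comparison principle, and depends continuously on the right-hand side. We claim that
\begin{equation}\label{reach}
K(t)=\bigcup_{\Gamma(0)\in K_0}\Gamma([0,\ell(t)]).
\end{equation}
For the inclusion $\subset$, parametrize the path in (S2) by arclength and use comparison. For the other inclusion, replace $c$ by $\lambda c$ in \eqref{ode}, use (S3), and let $\lambda\to1$.

Let $(\mu_i,K_i)$, $i=1,2$, be two kinetic solutions, and let $\ell_i$ be the corresponding solutions of \eqref{ode}. Define the bounded nondecreasing function
\[
\rho(t):=\sup_\Gamma\,\max_{[0,t]}|\ell_1-\ell_2| .
\]
By \eqref{reach}, the Hausdorff distance between $K_1(s)$ and $K_2(s)$ is at most $\rho(t)$ for $s\le t$. The $C^1$ function $z:=\int_0^t(\mu_1-\mu_2)$ solves
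\[
A\partial_tz-\Delta z=(h_+-h_-)(\mu_2)\,(1_{K_2}-1_{K_1}),
\]
where $A$ is the difference quotient, between $\mu_1$ and $\mu_2$, of $h_+$ in $K_1(t)$ and of $h_-$ outside. Lemmas \ref{lem:tube} and \ref{lem:green}, applied up to time $t$, give
\begin{equation}\label{zest}
|z(x,t)-z(x,s)|\le C\rho(t)\sqrt{t-s}\quad(s\le t),\qquad |\nabla z(x,t)|\le C\omega(\rho(t)).
\end{equation}

Fix $\Gamma$ and let $\gamma:=\Gamma\circ\ell_1$. We have to estimate
\[
J(t):=\int_0^t\big(c(\mu_1)-c(\mu_2)\big)(\gamma(s),s)\,ds=\int_0^t\varphi\,dZ,
\]
where
\[
\varphi(s):=\int_0^1c'\big(\xi\mu_1+(1-\xi)\mu_2\big)(\gamma(s),s)\,d\xi,\qquad Z(t):=\int_0^t\partial_tz(\gamma(s),s)\,ds .
\]
By \eqref{loglip}, $\varphi$ is bounded in $C^{1/2}$, and clearly $|Z'|\le C$. Since $Z(t)=z(\gamma(t),t)-\int_0^t\nabla z\cdot\gamma'$, \eqref{zest} yields
\begin{equation}\label{Zest}
|Z(t)-Z(s)|\le C\rho(t)\sqrt{t-s}+C\int_s^t\omega(\rho)\qquad(s\le t).
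\end{equation}
Let $t\le1$. If $\rho(t)=0$, then $J(t)=0$, so assume that $\rho(t)>0$. Divide $[0,t]$ into $2^n$ intervals of length $\tau_n$, and let $\varphi_n$ be equal on each of them to the value of $\varphi$ at its left endpoint. Then $|\varphi-\varphi_n|\le C\sqrt{\tau_n}$. By \eqref{Zest} and the monotonicity of $\rho$,
\begin{align*}
\Big|\int_0^t\varphi_0\,dZ\Big|&\le C\sqrt t\,\rho(t)+C\int_0^t\omega(\rho),\\
\Big|\int_0^t(\varphi_n-\varphi_{n-1})\,dZ\Big|&\le C\int_0^t\rho+C\tau_n\rho(t)+C\sqrt{\tau_n}\int_0^t\omega(\rho),\\
\Big|\int_0^t(\varphi-\varphi_N)\,dZ\Big|&\le Ct\,2^{-N/2}.
\end{align*}
Choose $N\le C\log(2+1/\rho(t))$ with $2^{-N/2}\le\rho(t)$. Since $\rho$ is nondecreasing, $N\int_0^t\rho\le C\int_0^t\omega(\rho)$. Summing over $1\le n\le N$, we get
\[
|J(t)|\le C\sqrt t\,\rho(t)+C\int_0^t\omega(\rho).
\]
By \eqref{ode} and \eqref{loglip}, $|\ell_1-\ell_2|(t)\le|J(t)|+C\int_0^t\omega(\rho)$. Taking suprema gives
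\[
\rho(t)\le C\sqrt t\,\rho(t)+C\int_0^t\omega(\rho(s))\,ds .
\]
On a fixed interval $[0,t_*]$ the first term is absorbed. Since $\int_0^1dr/\omega(r)=\infty$, Osgood's lemma gives $\rho=0$ there. Hence $K_1=K_2$, $z=0$ and $\mu_1=\mu_2$ on $[0,t_*]$.

This argument uses only Definition \ref{def} and the estimates \eqref{bounds}--\eqref{cone} and \eqref{swept}, which hold on the whole time interval. It can thus be repeated from $t_*$, with $K_1(t_*)$ in place of $K_0$. Finitely many steps complete the proof of Theorem \ref{aux}.\qed

\end{document}
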